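# Exact freezing lines and self-dual supersolids in higher-order Gross-Pitaevskii theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersolid forms when a superfluid lowers its energy by modulating its density. Higher-order Gross-Pitaevskii models describe this process with few parameters, but their phase diagrams rest on trial states and numerical searches, which cannot exclude better competitors. By treating the quantum pressure as the cross term of a square, we derive energy bounds that hold for all density profiles and need no small parameter. For the isotropic planar model of Heinonen, Burns and Dunkel, we enclose the freezing density within a factor 1.1 for interaction parameters $-0.4634\le\alpha_u<0$. For $\alpha_u\le-0.4643$ we prove that the model collapses, including at parameters previously assigned to crystalline phases. In one dimension, and in any dimension above an explicit cubic anisotropy, we determine the freezing line exactly. It ends at a self-dual point, where we obtain global ground states at every density, with a closed-form equation of state and superfluid fraction. The method also gives a global stability criterion for expansions of arbitrary order.

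## I. Introduction

Supersolids combine a spontaneously modulated density with frictionless flow. Gross anticipated such states in mean field theory in 1957 [1], and dipolar gases now realize them in one and two dimensions [2]. Variational and numerical studies of the Gross-Pitaevskii (GP) equation show that freezing can precede the softening of the roton [3,4] or coincide with it [5]. Heinonen, Burns and Dunkel [6] made the problem more tractable by expanding the pair potential to fourth order in the wave number, and computed a planar phase diagram in a one-mode approximation.

A trial state can show that the uniform fluid is not the ground state. It cannot show that the fluid is the ground state, so the error of such a phase diagram is unknown. Rigorous results exist for integrable kernels, including the soft-core model at weak and strong coupling [7] and Lewin and Nam's proof that a phase transition occurs [8]. To our knowledge, no earlier work controls the position of the transition in the model of Ref. [6]. Periodic GP solutions are also known in closed form, as excited states of the contact gas [9] or with beyond-mean-field terms [10].

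Here we supply the missing lower bounds by completing a square, in the manner of Bogomol'nyi [11]. The integrations by parts are of a standard kind, used for elliptic equations [12] and fourth-order diffusion [13]. Our one-dimensional identity without quantum pressure is equivalent to a relation between curvatures on the circle due to Ni and Zhu [14]. The new step is to include the reference density inside the square. The extra cross term is then precisely the quantum pressure, so the identity applies to the full GP energy.

## II. Mean Field Theory

A nonconstant phase of the wave function only adds kinetic energy, so it suffices to consider the density $\rho$. In the units of Ref. [6], the energy per volume in $d$ dimensions is

$$
U[\rho]=\frac12\left\langle \frac{|\nabla\rho|^2}{4\rho}+\rho\,\hat u\,\rho\right\rangle . \tag{1}
$$

Brackets denote spatial averages, and functions of $\mathbf k$ act as Fourier multipliers. Until Sec. V we take

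$$
\hat u(\mathbf k)=\alpha_u+(1-k^2)^2+\zeta K(\mathbf k),\qquad K=\sum_{i<j}k_i^2k_j^2,\quad \zeta\ge0 . \tag{2}
$$

The model of Ref. [6] has $d=2$ and $\zeta=0$. For $\alpha_u\ge0$ the uniform state is always optimal. For $-1<\alpha_u<0$ we write $c=\sqrt{1+\alpha_u}$, so that $c^2=\hat u(0)$ is the contact repulsion.

The ground state energy $e(\bar\rho)$ is the infimum of $U$ over all periodic densities of mean $\bar\rho$, with cells of any size and shape. Our lower bounds also apply to smooth quasiperiodic densities bounded away from zero.

The uniform state of density $\rho_0$ has the Bogoliubov spectrum

$$
\omega^2=\rho_0k^2W(\mathbf k),\qquad W=\hat u+2\nu k^2,\qquad \nu=\frac1{8\rho_0}.
$$

Its roton softens at $k^2=c$ when $\rho_0$ reaches

$$
\rho_{\rm rot}=\frac1{8(1-c)} . \tag{3}
$$

To compare this state with an arbitrary density, write $\rho=\rho_0(1+f)$ and define

$$
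f_{ij}=\partial_i\partial_jf,\qquad b_{ij}=\frac{\partial_if\,\partial_jf}{1+f},\qquad b=\sum_i b_{ii}.
$$

With the chemical potential $\mu=\hat u(0)\rho_0$,

$$
U[\rho]-U[\rho_0]-\mu\langle\rho-\rho_0\rangle=\tfrac12\rho_0^2\,\mathcal G,\qquad
\mathcal G=\langle f\hat uf\rangle+2\nu\langle b\rangle . \tag{4}
$$

Two quantities organize the phase diagram (App. A):

- The **freezing density** $\rho_c$. The uniform state is a ground state if and only if $\mathcal G\ge0$ for all $f>-1$, and this holds precisely for $\rho_0\le\rho_c$.
- The **collapse threshold** $\alpha_*$. For $\alpha_u\ge\alpha_*$ one has $e\ge0$. For $\alpha_u<\alpha_*$ one has $e=-\infty$ at every density.

For any $q,\gamma>0$, set $B=(\nabla^2+q^2)f-\gamma b$. Then (App. B)

$$
\mathcal G=\Big\langle f\Big[W-\frac{\nu}{\gamma q^2}(k^2-q^2)^2\Big]f\Big\rangle+\frac{\nu}{\gamma q^2}\langle B^2\rangle-\frac{\nu}{q^2}R, \tag{5}
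$$

where

$$
R=6\langle fKf\rangle-\left(\tfrac23-\gamma\right)\langle b^2\rangle-6\sum_{i<j}\left\langle\left(f_{ij}-\tfrac23b_{ij}\right)^2\right\rangle . \tag{6}
$$

For $\gamma<2d/(d+2)$, the same remainder obeys the isotropic bound

$$
R\le\kappa_d\langle(\nabla^2f)^2\rangle,\qquad
\kappa_d=\frac{4(d-1)^2}{(d+2)[2d-(d+2)\gamma]} . \tag{7}
$$

These relations hold at arbitrary amplitude.

## III. Ground State Structure

### A. Isotropic planar model

Let $d=2$ and $\zeta=0$. For $\nu<1/2$, Eqs. (5) and (7) give (App. C1)

$$
\mathcal G\ge[c^2-\Phi(\nu)]\langle f^2\rangle,\qquad \Phi(\nu)=(1-\nu)^2\,\frac{4-7\nu}{4-8\nu}. \tag{8}
$$

On $0\le\nu\le8/21$, the function $\Phi$ decreases from $1$ to $169/315$. For each $-146/315\le\alpha_u<0$ there is therefore a unique $\rho_-\ge21/64$ with

$$
1+\alpha_u=\Big(1-\frac1{8\rho_-}\Big)^2\,\frac{32\rho_--7}{32\rho_--8}. \tag{9}
$$

No density profile beats the uniform superfluid up to $\rho_-$. Explicit hexagonal states do beat it at $1.1\rho_-$ (App. C4). Hence, throughout this range of couplings,

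$$
\boxed{\;\rho_-\le\rho_c<1.1\,\rho_-\;} \tag{10}
$$

The enclosure is narrower at high density. For the Rydberg-dressed example of Ref. [6], with $\bar\rho=9.4$, the transition lies between $\alpha_u=-0.0249$ and $-0.0230$. This attaches a rigorous error bar to the one-mode value $-0.0245$.

The trial states also give $\rho_c<0.941\rho_{\rm rot}$. Every nonuniform state with $\mathcal G\le0$ has a peak density of at least $\rho_{\rm rot}$, so the modulation sets in at finite amplitude. By Sec. III B, no one-dimensional profile beats the fluid below $\rho_{\rm rot}$. The fluid therefore cannot freeze into stripes of any shape.

Equation (10) covers all stable negative couplings except for an interval shorter than $10^{-3}$, because (App. C2)

$$
\boxed{\;-\frac{13}{28}\le\alpha_*\le-\frac{146}{315}\;} \tag{11}
$$

In decimals, $-0.4643<\alpha_*<-0.4634$. This changes the phase diagram qualitatively. Reference [6] associated droplets with attractive contact interactions, $\alpha_u<-1$. It reported a supersolid at $\alpha_u=-0.484$ and a normal solid-like state at $\alpha_u=-0.60$. Both values lie below $\alpha_*$, where gathering all particles in one droplet drives the energy per volume to $-\infty$. Those two states are therefore not ground states of a large system.

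### B. Exact freezing lines

Now set $\rho_0=\rho_{\rm rot}$, $q^2=c$ and $\gamma=(1-c)/c$. Then $W=(k^2-c)^2+\zeta K$, and Eqs. (5) and (6) reduce to

$$
\mathcal G=\langle B^2\rangle+\gamma\left(\tfrac23-\gamma\right)\langle b^2\rangle
+\sum_{i<j}\left\langle6\gamma\left(f_{ij}-\tfrac23b_{ij}\right)^2+(\zeta-6\gamma)f_{ij}^2\right\rangle . \tag{12}
$$

Every term is nonnegative if $c\ge3/5$ and either $d=1$ or $\zeta\ge6\gamma$. Above $\rho_{\rm rot}$ the fluid is linearly unstable. Thus, for $d=1$ or $\zeta\ge6\gamma$,

$$
\boxed{\;\rho_c=\frac{1}{8\left(1-\sqrt{1+\alpha_u}\right)},\qquad-\frac{16}{25}\le\alpha_u<0\;} \tag{13}
$$

For $d=1$ or $\zeta\ge4$ this is the entire freezing line, since then $\alpha_*=-16/25$ (App. C2).

At high freezing density the required anisotropy is weak. For example, $\zeta=0.14$ suffices at the Rydberg value $\alpha_u=-0.043$. Its order of magnitude is also necessary, because in the plane Eq. (13) fails for $\zeta\le0.94\gamma$ (App. C4).

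Under the conditions of Eq. (13), the energy above freezing satisfies (App. C3)

$$
\tfrac12c^2\bar\rho^2-\tfrac34c(1-c)(\bar\rho-\rho_c)^2\le e(\bar\rho)<\tfrac12c^2\bar\rho^2 . \tag{14}
$$

For $c>3/5$ the lower bound lies strictly above the tangent to $e$ at $\rho_c$. The fluid then coexists with no denser phase, and the transition has no density jump.

## IV. Self-dual supersolids

Let $d=1$ or $\zeta\ge4$. The line (13) ends at

$$
\alpha_u=-\frac{16}{25},\qquad\rho_*=\frac5{16}.
$$

Here $\gamma=2/3$, and for densities that depend only on $x_1$, Eq. (12) is the single square $\langle B^2\rangle$. With $\rho=\rho_*w^3$, the condition $B=0$ and its first integral read

$$
5w''=\frac1{w^2}-w,\qquad 5w'^2+w^2+\frac2w=E . \tag{15}
$$

For every $E>3$ the solution oscillates between the two positive roots $w_\pm$ of $w^3-Ew+2$. Its period is

$$
L=2\sqrt5\int_{w_-}^{w_+}\sqrt{\frac{w}{Ew-w^3-2}}\;dw .
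$$

Each solution has $\mathcal G=0$ and is thus a global ground state at its own mean density. Every mean density above $\rho_*$ occurs (App. D), and the density contrast runs from zero to one along the family. The equation of state is

$$
e(\bar\rho)=\begin{cases}\dfrac9{50}\bar\rho^2,&\bar\rho\le\rho_*,\\[2mm]\dfrac9{80}\bar\rho-\dfrac9{512},&\bar\rho\ge\rho_*.\end{cases} \tag{16}
$$

The chemical potential is constant in the supersolid, which is infinitely compressible at this marginal coupling.

The superfluid fraction along the modulation is given by Leggett's expression $\rho_s/\bar\rho=1/(\langle\rho\rangle\langle\rho^{-1}\rangle)$ [15]. Both averages involve elliptic integrals, but they are linearly related (App. D). This yields

$$
\boxed{\;\frac{\rho_s}{\bar\rho}=\frac{2\rho_*^2}{\bar\rho\,(\bar\rho+\rho_*)},\qquad\bar\rho\ge\rho_*\;} \tag{17}
$$

These crystals remain superfluid at every density, with a fraction that decays only algebraically.

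## V. Higher-order potentials

Equations (4)–(7) hold for any real even polynomial $\hat u$, and hence at every order of the expansion in Ref. [6]. Taking $\gamma=2/3$ in Eqs. (5) and (6) shows that a uniform state is a global ground state if, for some $q>0$ and all $\mathbf k$,

$$
\omega^2(\mathbf k)\ge\frac{3k^2}{16q^2}\left[(k^2-q^2)^2+4K(\mathbf k)\right]. \tag{18}
$$

By Eq. (7), the same conclusion holds if, for some $q>0$ and $0<\gamma<2d/(d+2)$,

$$
\omega^2(\mathbf k)\ge\frac{k^2}{8q^2}\left[\frac{(k^2-q^2)^2}{\gamma}+\kappa_dk^4\right]. \tag{19}
$$

A condition on the linear excitation spectrum thus excludes all nonlinear competitors. In particular, if Eq. (18) holds at the roton instability, freezing occurs exactly there.

The constant $3/16$ is optimal. Suppose it were replaced by $3\theta/16$ with $0<\theta<1$, and choose $\hat u$ to give equality. Along a coordinate axis, $\hat u$ is then a positive multiple of $k^4-2q^2[1+2/(3\theta)]k^2+q^4$. After rescaling, this is Eq. (2) with $c=[1+2/(3\theta)]^{-1}<3/5$, which collapses by App. C2.

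## VI. Conclusion

Completing a square that contains the quantum pressure turns the variational phase boundary of the fourth-order GP model into a controlled one. The freezing line is exact in one dimension and with sufficient cubic anisotropy. In the isotropic plane it is enclosed to 10%, and the collapse threshold is located to within $10^{-3}$. The self-dual point provides supersolid ground states with a closed-form superfluid fraction.

We have not determined the isotropic planar line exactly, nor proved that the planar ground state is hexagonal. All statements concern mean field theory. The collapse is a property of the truncated potential and cannot occur for a pointwise nonnegative kernel. Equation (11) therefore also limits the fourth-order fits that can represent a purely repulsive gas.

## Appendix A: Thermodynamic limit

**Admissible densities.** For the potential (2), let $\rho\ge0$ be periodic with $\rho\in H^2$ and $\sqrt\rho\in H^1$. Mollify $\rho$ and mix it with a small fraction of its mean. The first term of Eq. (1) is convex and translation invariant, so it does not increase, while the second term converges. Lower bounds therefore need only be proved for smooth positive densities, and trial states may have zeros.

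**Freezing density.** If $\mathcal G\ge0$ for all $f$, Eq. (4) shows that the uniform state is a ground state.

Conversely, suppose $\mathcal G[f]<0$ for a smooth periodic $f>-1$ of any mean. In a cell of large size $\ell$, let $0\le\chi\le1$ equal one on a box of volume fraction $\theta$ and fall smoothly to zero within unit distance. Then

$$
\mathcal G[\chi f]=\theta\mathcal G[f]+O(1/\ell),\qquad\langle\chi f\rangle=\theta\langle f\rangle+O(1/\ell).
$$

For small $\theta$ and large $\ell$, subtracting this mean keeps the density positive and changes $\mathcal G$ by $O(\theta^2)+O(1/\ell)$. We obtain a state of mean $\rho_0$ with lower energy than the uniform state.

Since $\langle b\rangle\ge0$, the functional $\mathcal G$ increases with $\nu$. The condition $\mathcal G\ge0$ therefore defines an interval $\rho_0\le\rho_c$.

**Collapse.** Let $\alpha_*$ be the smallest $\alpha_u$ for which $\langle\rho\hat u\rho\rangle\ge0$ for all densities. Then $e\ge0$ for $\alpha_u\ge\alpha_*$.

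For $\alpha_u<\alpha_*$, some periodic density has negative interaction energy. Multiplying it by the square of a smooth cutoff of a large box gives a compactly supported $\sigma\ge0$ with $\int\sigma\hat u\sigma<0$ and finite kinetic energy. In a cell of volume $\Omega$, take $\rho=t\sigma$ with $t=\bar\rho\,\Omega/\int\sigma$. Then

$$
U=\frac t\Omega\int\frac{|\nabla\sigma|^2}{8\sigma}+\frac{t^2}{2\Omega}\int\sigma\hat u\sigma\;\longrightarrow\;-\infty\qquad(\Omega\to\infty).
$$

In particular, if the uniform state is a ground state at some density, then $\alpha_u\ge\alpha_*$.

## Appendix B: Derivation of the energy identity

Since $(1+f)b=|\nabla f|^2$, Eq. (4) becomes

$$
\mathcal G=\langle fWf\rangle-2\nu\langle fb\rangle .
$$

Put $X=\langle b^2\rangle$, $Y=\langle b\nabla^2f\rangle$ and $R=\gamma X-2Y$. Expanding the square gives

$$
\langle B^2\rangle=\langle[(\nabla^2+q^2)f]^2\rangle-2\gamma q^2\langle fb\rangle+\gamma R .
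$$

Eliminating $\langle fb\rangle$ yields Eq. (5). It remains to evaluate $R$.

The averages of $\nabla\cdot(b\nabla f)$ and of $\partial_i(b_{ii}\partial_if)$, with $i$ fixed, vanish. Hence

$$
Y=X-2\sum_{i,j}\langle f_{ij}b_{ij}\rangle,\qquad\langle f_{ii}b_{ii}\rangle=\tfrac13\langle b_{ii}^2\rangle . \tag{B1}
$$

The matrix $b_{ij}$ has rank at most one, so $\sum_{i,j}b_{ij}^2=b^2$. Separating diagonal and off-diagonal terms, we find

$$
Y=\tfrac13X+\sum_{i<j}\left\langle\tfrac43b_{ij}^2-4f_{ij}b_{ij}\right\rangle .
$$

Therefore

$$
R=\left(\gamma-\tfrac23\right)X+\sum_{i<j}\left\langle8f_{ij}b_{ij}-\tfrac83b_{ij}^2\right\rangle .
$$

Completing the square and using $\langle fKf\rangle=\sum_{i<j}\langle f_{ij}^2\rangle$ proves Eq. (6).

For Eq. (7), let $Z=\langle(\nabla^2f)^2\rangle=\sum_{i,j}\langle f_{ij}^2\rangle$. The traceless parts of $f_{ij}$ and $b_{ij}$ have mean square norms $(1-1/d)Z$ and $(1-1/d)X$. The Cauchy-Schwarz inequality gives

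$$
\sum_{i,j}\langle f_{ij}b_{ij}\rangle\le\frac Yd+\frac{d-1}{d}\sqrt{XZ}.
$$

By Eq. (B1), $(d+2)Y\ge dX-2(d-1)\sqrt{XZ}$. Thus

$$
R\le-\Big(\frac{2d}{d+2}-\gamma\Big)X+\frac{4(d-1)}{d+2}\sqrt{XZ}.
$$

Maximizing over $\sqrt X$ proves Eq. (7).

## Appendix C: Ground states

### 1. Planar lower bound

For $d=2$ we have $\kappa_2=1/[4(1-\gamma)]$. Given $\nu<1/2$, choose

$$
\gamma=\frac\nu{1-\nu},\qquad\Gamma=1+\gamma\kappa_2=\frac{4-7\nu}{4-8\nu},\qquad q^2=(1-\nu)\Gamma .
$$

Then

$$
\frac{\nu}{\gamma q^2}(k^2-q^2)^2+\frac{\nu\kappa_2}{q^2}k^4=k^4-2(1-\nu)k^2+\Phi(\nu).
$$

Subtracting this from $W=k^4-2(1-\nu)k^2+c^2$ proves Eq. (8). The representation

$$
\Phi=1-\frac74\nu+\nu^2+\frac{\nu^3}{4(1-2\nu)}
$$

shows that

$$
\tfrac12\Phi''\ge1+\tfrac34\nu . \tag{C1}
$$

Since $\Phi'(8/21)<-0.04$, the function $\Phi$ decreases on $[0,8/21]$.

### 2. Collapse thresholds

In the isotropic plane, Eq. (8) at $\nu=8/21$ gives $\alpha_*\le169/315-1=-146/315$. For the opposite bound, take $\sigma=(1-|\mathbf x|^2/a^2)^4$ inside a disk of radius $a$ and zero outside. Direct integration gives

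$$
\int\sigma\hat u\sigma=\pi\left[\frac{(1+\alpha_u)a^2}9-\frac{16}7+\frac{768}{35a^2}\right].
$$

At $a^2=96/5$ this equals $\frac{32\pi}{15}\left(\alpha_u+\frac{13}{28}\right)$, which proves Eq. (11).

For any $d$ and $\zeta$, take $\sigma=|\cos(x_1/\sqrt5)|^3$. Between consecutive zeros it is annihilated by

$$
\left(\partial_1^2+\tfrac15\right)\left(\partial_1^2+\tfrac95\right)=(1+\partial_1^2)^2-\tfrac{16}{25}.
$$

Both $\sigma$ and $\sigma'$ vanish at the zeros, so integration by parts gives $\langle\sigma\hat u\sigma\rangle=(\alpha_u+16/25)\langle\sigma^2\rangle$. Hence $\alpha_*\ge-16/25$. For $d=1$ or $\zeta\ge4$, Eq. (12) at $c=3/5$ gives the reverse inequality.

### 3. Energy above the exact freezing line

Take $\rho_0=\rho_c$ and put $\epsilon=\langle f\rangle=\bar\rho/\rho_c-1$. Since $\langle B\rangle=c\epsilon-\gamma\langle b\rangle$, Eq. (12) implies

$$
\mathcal G\ge(c\epsilon-\gamma\langle b\rangle)^2+\gamma\left(\tfrac23-\gamma\right)\langle b\rangle^2\ge\left(1-\tfrac32\gamma\right)c^2\epsilon^2 .
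$$

The last step minimizes over $\langle b\rangle$. Inserting this in Eq. (4) gives the lower bound in Eq. (14). The upper bound holds because the uniform state is not optimal.

### 4. Hexagonal trial states

Let $d=2$ and $\zeta=0$. For a periodic profile $\sigma\ge0$, define

$$
m=\langle\sigma\rangle,\quad V=\langle(\sigma-m)^2\rangle,\quad D=\langle|\nabla\sigma|^2\rangle,\quad S=\langle(\nabla^2\sigma)^2\rangle ,
$$

and let $F$ be any upper bound on $\langle|\nabla\sigma|^2/\sigma\rangle$. The state $1+f=\sigma(s\mathbf x)/t$ obeys

$$
t^2\mathcal G\le s^4S-2s^2(D-\nu tF)+c^2[V+(m-t)^2].
$$

Choose $t=m-\nu FV/(D-\nu mF)$ and $s^2=(D-\nu tF)/S$. Both are positive if $\nu F(m^2+V)<mD$, which holds for all profiles below when $\nu\le0.46$. The right side becomes $[V+(m-t)^2][c^2-Q(\nu)]$, where

$$
Q(\nu)=\frac1S\left[\frac{(D-\nu mF)^2}{V}+\nu^2F^2\right]. \tag{C2}
$$

The uniform state is therefore not a ground state if $c^2<Q(\nu)$.

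**Profiles.** Let $h=2\sum_{j=1}^3\cos(\mathbf q_j\cdot\mathbf x)$, where the $\mathbf q_j$ are unit vectors with zero sum. Then $\nabla^2h=-h$ and $-3\le h\le6$. The square $h^2$ has mean 6 and Fourier amplitudes $2,2,1$ on the six-vector stars of squared length $1,3,4$. For $\sigma=(p+h)(p'+h)$ and $A=p+p'+2$, it follows that

$$
m=pp'+6,\quad V=6(A^2+5),\quad D=6(A^2+16),\quad S=6(A^2+52).
$$

Define the weighted mean $M[g]=\langle g(h)|\nabla h|^2\rangle/6$. Since $(d\sigma/dh)^2=4\sigma+(p-p')^2$,

$$
\langle|\nabla\sigma|^2/\sigma\rangle=24+6(p-p')^2M[1/\sigma].
$$

For the one-mode profile $\sigma=6+h$, this average is $6M[1/\sigma]$.

**Bound on the quantum pressure.** The moments $\langle h^n\rangle$ count closed walks on the triangular lattice and equal $6,12,90,360,2040$ for $n=2,\dots,6$. Integration by parts gives

$$
M[h^n]=\frac{\langle h^{n+2}\rangle}{6(n+1)}=1,\,1,\,5,\,15,\,68\qquad(n=0,\dots,4).
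$$

Let $P$ be the quartic that matches $g$ at $-3$ and matches $g$ and $g'$ at $0$ and $4$. For each $h\in[-3,6]$, the Hermite remainder formula gives a point $\xi$ in this interval with

$$
g(h)-P(h)=\frac{g^{(5)}(\xi)}{120}(h+3)h^2(h-4)^2 .
$$

If $g^{(5)}\le0$, the five moments therefore yield

$$
M[g]\le M[P]=\tfrac4{63}g(-3)+\tfrac{181}{288}g(0)+\tfrac1{48}g'(0)+\tfrac{69}{224}g(4)-\tfrac1{16}g'(4). \tag{C3}
$$

This applies to $g=1/\sigma$ whenever the linear factors of $\sigma$ are positive on $[-3,6]$, because the derivatives of $g$ then alternate in sign. It gives the first three values of $F$ in Table I. The last two are exact.

*Table I. Trial profiles. Endpoint values of $Q$ are rounded down and those of $\Phi$ are rounded up.*

| $\sigma$ | $m$ | $V$ | $D$ | $S$ | $F$ | interval of $\nu$ | $Q(\nu/1.1)$ at the ends | $\Phi(\nu)$ at the ends |
|---|---|---|---|---|---|---|---|---|
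| $6+h$ | 6 | 6 | 6 | 6 | 0.941 | $[0,\,0.15]$ | 1, 0.7625 | 1, 0.7613 |
| $(6+h)(33+h)$ | 204 | 10116 | 10182 | 10398 | 44.62 | $[0.15,\,0.25]$ | 0.7635, 0.6356 | 0.7613, 0.6329 |
| $(5+h)(15+h)$ | 81 | 2934 | 3000 | 3216 | 31.69 | $[0.25,\,0.31]$ | 0.6350, 0.5740 | 0.6329, 0.5732 |
| $(5+h)^2$ | 31 | 894 | 960 | 1176 | 24 | $[0.31,\,0.35]$ | 0.5743, 0.5471 | 0.5732, 0.5458 |
| $(3+h)^2$ | 15 | 414 | 480 | 696 | 24 | $[0.35,\,8/21]$ | 0.5472, 0.5374 | 0.5458, 0.5366 |

**Proof of Eq. (10).** The coefficient of $\nu^2$ in $Q(\nu/1.1)$ is $F^2(m^2+V)/(1.21\,VS)$. It is below $0.86$ in the first four rows and below $1.06$ in the last. By Eq. (C1), the difference $Q(\nu/1.1)-\Phi(\nu)$ is concave on each listed interval. The endpoint values then show that it is positive for all $0<\nu\le8/21$. If $c^2=\Phi(\nu)$, the uniform state thus fails at density $1.1/(8\nu)=1.1\rho_-$.

**Further consequences.** The first row gives $Q(\nu)>(1-0.941\nu)^2$. Taking $\nu=(1-c)/0.941$ shows that $\rho_c<0.941\rho_{\rm rot}$. The same row and Eq. (8), evaluated at $\nu=1/75.2$, give the quoted Rydberg interval.

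The inequality $\hat u\ge-2(1-c)k^2$ implies

$$
\mathcal G\ge\frac14\left\langle\left(\frac1\rho-\frac1{\rho_{\rm rot}}\right)|\nabla f|^2\right\rangle .
$$

A nonuniform state with $\mathcal G\le0$ must therefore reach the density $\rho_{\rm rot}$.

Finally, $K$ averages to $k^4/8$ over any hexagonal star, so anisotropy multiplies $S$ by $1+\zeta/8$. At $\nu=1-c$, with $\gamma=(1-c)/c$, the first row then gives

$$
Q>\frac{c^2(1+0.059\gamma)^2}{1+\zeta/8}.
$$

This exceeds $c^2$ for $\zeta\le0.94\gamma$, so freezing precedes the roton instability in that range.

## Appendix D: Self-dual family

For $1+f=w^3$, $\gamma=2/3$ and $q^2=3/5$, one finds $B=3w^2w''+\frac35(w^3-1)$. This gives Eq. (15). The potential $w^2+2/w$ is strictly convex for $w>0$, has the minimum value 3, and diverges at both ends. All orbits with $E>3$ are therefore smooth, positive and periodic.

Let $m_n=\langle w^n\rangle$. Averaging $(w^nw')'$ and using Eq. (15) gives

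$$
(n+1)m_{n+1}=nE\,m_{n-1}-(2n-1)m_{n-2}.
$$

The cases $n=0,-1,2$ read

$$
m_1=m_{-2},\qquad3m_{-3}=E\,m_{-2},\qquad3m_3=2E\,m_1-3 . \tag{D1}
$$

Jensen's inequality gives $m_1=m_{-2}\ge m_1^{-2}$. Hence $m_1\ge1$ and $m_3\ge2E/3-1$. The ratio $\bar\rho/\rho_*=m_3$ is continuous in $E$, tends to 1 as $E\downarrow3$, and is unbounded. It therefore takes every value above 1. Equation (4) with $\mathcal G=0$ now gives Eq. (16).

To obtain the superfluid fraction, impose a phase $\varphi(x_1)$ with mean gradient $v$ on the ground state density. By the Cauchy-Schwarz inequality,

$$
\tfrac12\langle\rho\varphi'^2\rangle\ge\frac{v^2}{2\langle\rho^{-1}\rangle},
$$

with equality for constant current. Writing this minimum as $\rho_sv^2/2$ gives $\rho_s/\bar\rho=1/(m_3m_{-3})$. Equation (D1) implies $m_{-3}=(m_3+1)/2$, which proves Eq. (17).
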